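\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cl}{Corollary}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ux}{\overline{x}}
\newcommand{\uy}{\overline{y}}
\newcommand{\uu}{\overline{u}}
\newcommand{\ur}{\overline{r}}
\newcommand{\uh}{\overline{h}}
\newcommand{\und}{{\uparrow}}
\newcommand{\dK}[1]{\langle K_{#1}\rangle}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Group Knowledge of Values:\\ Small Models, Arbitrary Events and the Limits of Decidability}
\author{Claude}
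\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baltag and Smets introduced a dynamic logic $DLKV$ of group knowledge of hypothetical values, and stated that it is decidable and finitely axiomatized. We determine exactly when this is so. Given two agents and one variable, a single function symbol makes satisfiability $\Sigma^1_1$-complete, so both statements fail in general. Without function symbols, we prove that the logic has a complete finitary proof system and the finite model property. It is then \EXP-complete, with models of exponential size, if arities are bounded, and 2\EXP-complete if all arities are available. We also extend the logic from semi-public to arbitrary data-exchange events, keeping common distributed knowledge. Without function symbols, the extension is completely axiomatized and 2\EXP-complete. With function symbols, one infinitary rule restores completeness for all these logics.
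\end{abstract}

\section{Introduction}

An agent who holds a key or a password knows the \emph{value of a variable}. Such values can be compared, copied, overwritten, or recovered by pooling several databases. The logic of `knowing what' goes back to Plaza \cite{Plaza}. Wang and Fan \cite{WF} axiomatized its conditional version, and Ding \cite{Ding} studied the complexity of that version over arbitrary Kripke frames. A second line of work concerns \emph{data-exchange events}, in which agents read each other's databases \cite{BS20,BS24}.

Baltag and Smets \cite{BS25} combined the two. Their static logic $LKV$ has local variables, equality, predicates and functions, distributed knowledge $K_A\varphi$, and conditional common distributed knowledge $C_\gA^\theta\varphi$. It also has terms $x_A^\varphi$ for the value that group $A$ would ascribe to $x$ on the hypothesis $\varphi$. Their dynamic logic $DLKV$ adds \emph{semi-public} events. The main theorems of \cite{BS25} state that both logics are decidable and completely axiomatized. The proof goes through infinite tree models and gives no complexity classification. The sequel \cite{BS26} admits arbitrary events, as well as order and counting of values, but it omits common knowledge and leaves its addition to later work.

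It turns out that the main theorems of \cite{BS25} are \emph{false for vocabularies with function symbols}. Common knowledge can force a value to be handed back and forth indefinitely, with a function applied at each round, and this suffices to run a counter machine. So we ask for which vocabularies the theorems are true, what the exact complexity is, and whether the restriction on events is needed.

We answer all three questions. Apart from degenerate cases, \emph{decidability, recursive axiomatizability and the finite model property each hold exactly when there are no function symbols}. In that case we obtain small models and tight complexity bounds, both for $DLKV$ and for a logic $DLKV^+$ with \emph{arbitrary events and common distributed knowledge together}. With function symbols, we give a complete infinitary system. All our lower bounds need only two agents and one variable.

We retain the quasi-models of \cite{BS25}, but replace the unravelling by a direct construction. Values are drawn from a structure with the extension property, as in Fagin \cite{Fagin}. The information of a group is then split among its members by additive secret sharing, a device related to the copying constructions for distributed knowledge (see e.g.\ \cite{Balbiani}). We also use Pratt's type elimination \cite{Pratt}, Goldblatt's necessity forms \cite{Goldblatt}, and Lutz's idea of translating subformulas relative to their dynamic context \cite{Lutz}. Our automaton modalities follow Kooi and van Benthem \cite{KvB}, and play the role of the polyadic modalities of \cite{BS24}. For logics without values, the closest complexity results are the \EXP-completeness of common knowledge \cite{HM}, also with public announcements \cite{Lutz}, and its 2\EXP-completeness with event models \cite{CS}. The dependence on arity parallels that of the guarded fragment \cite{Graedel}.

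\section{Syntax and Semantics}

A \emph{vocabulary} consists of countable sets of \emph{agents}; of \emph{constants}, including $0$, $1$ and $\und$ (`undefined'); of \emph{basic variables}, each owned by one agent (we write $v_a$ for a variable of $a$); of \emph{predicate symbols}, including $=$; and of \emph{function symbols}. Arities are positive: a nullary function is a constant, and a nullary predicate can be read as a unary one applied to $\und$. We assume that the vocabulary is presented in polynomial time. It is \emph{relational} if it has no function symbols, and \emph{trivial} if it has only one agent or no variables. A \emph{group} $A$ is a finite non-empty set of agents.

\head{Syntax of $DLKV^+$.} Terms and formulas, jointly called \emph{expressions}, are given by
\[
\begin{array}{lcl}
x&::=&c\ \mid\ v\ \mid\ x|_\varphi x\ \mid\ F(\ux)\ \mid\ x_A^\varphi\ \mid\ e(x)\\[1mm]
\varphi&::=&P\ux\ \mid\ \neg\varphi\ \mid\ \varphi\wedge\varphi\ \mid\ K_A\varphi\ \mid\ C_{\bN,q}\ \mid\ [e]\varphi .
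\end{array}
\]
Here $q$ is a node of an \emph{automaton} $\bN$. An automaton has finitely many nodes, an \emph{output} formula $\psi_q$ for each node $q$, and finitely many \emph{transitions} $(q,A,\theta,q')$, with $A$ a group and $\theta$ a formula.

The symbol $e$ stands for an event in an \emph{event model} $\bE$. This is a finite set of events with an equivalence relation $\sim_a$ for each agent. Each event $e$ has a precondition formula $pre_e$, a group $e(a)\ni a$ of sources read by each agent $a$, and a term $post_e(v)$ for each variable $v$. We require:
\begin{enumerate}
\item if $e\sim_a f$, then $e(a)=f(a)$ and $post_e(v_a)=post_f(v_a)$ for all variables $v_a$ of $a$;
\item if $post_e(v_a)$ is not $v_a$, then $K_a\,post_e(v_a)$ or $K_{e(a)}\,post_e(v_a)$ (defined below) is a conjunct of $pre_e$.
\end{enumerate}
All but finitely many agents and variables are unaffected: $\sim_a$ is total, $e(a)=\{a\}$ and $post_e(v)=v$. Put $e(A):=\bigcup_{a\in A}e(a)$. On events and on states, $\sim_A$ denotes $\bigcap_{a\in A}\sim_a$. The expressions inside an automaton or event model are formed earlier. They count as subexpressions, and the whole automaton or event model counts towards the length of a formula.

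\head{Fragments.} The \emph{static} fragment $LKV^+$ has no events. The formula $C_\gA^\theta\varphi$ of \cite{BS25} is given by the automaton with one node $q$, output $\varphi$ and transitions $(q,A,\theta,q)$ for $A\in\gA$. The \emph{semi-public} events of \cite{BS25} are given by event models with a single event. Allowing only these automata and events yields $DLKV$, whose static fragment is $LKV$.

\head{Semantics.} A \emph{model} $\bM$ has a first-order structure $\bD$ of values, a set of states with equivalence relations $\sim_a$, and a value $s(v)\in D$ for each state $s$ and variable $v$. We require that $s\sim_a t$ implies $s(v_a)=t(v_a)$. Constants, functions and predicates are interpreted in $\bD$, with $=$ as identity, and Boolean connectives are classical. The remaining clauses are:
\begin{itemize}
\item $s(x|_\varphi y)$ is $s(x)$ if $s\models\varphi$, and $s(y)$ otherwise.
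\item $s(x_A^\varphi)=d$ if $\{t(x):t\sim_A s,\ t\models\varphi\}=\{d\}$. If this set is not a singleton, the value is $\und_\bD$.
\item $s\models K_A\varphi$ iff $t\models\varphi$ for all $t\sim_A s$.
\item A \emph{run} from $(s,q)$ is a sequence $(s,q)=(s_0,q_0),\dots,(s_j,q_j)$, with $j\geq0$, in which each step uses a transition $(q_{i-1},A,\theta,q_i)$ with $s_{i-1}\sim_A s_i$ and $s_i\models\theta$. Then $s\models C_{\bN,q}$ iff $s_j\models\psi_{q_j}$ for every such run.
\item If $s\models pre_e$, then $[e]\varphi$ and $e(x)$ have at $s$ the values that $\varphi$ and $x$ have at $(s,e)$ in $\bM\otimes\bE$. Otherwise $[e]\varphi$ is true and $e(x)$ has value $\und_\bD$.
\end{itemize}
The \emph{updated model} $\bM\otimes\bE$ has the same $\bD$. Its states are the pairs $(s,e)$ with $s\models pre_e$, its values are $(s,e)(v):=s(post_e(v))$, and $(s,e)\sim_a(t,f)$ iff $e\sim_a f$ and $s\sim_{e(a)}t$. The two requirements on events make this a model, and for every group we have
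\begin{equation}\label{prod}
(s,e)\sim_A(t,f)\quad\text{iff}\quad e\sim_A f\ \text{ and }\ s\sim_{e(A)}t .
\end{equation}
On $DLKV$ this is the semantics of \cite{BS25}. As there, validity refers to all models over all $\bD$.

\head{Abbreviations.} We put $\dK{A}\varphi:=\neg K_A\neg\varphi$, $\langle e\rangle\varphi:=pre_e\wedge[e]\varphi$ and $K_Ax:=K_A(x=x_A^\top)$. The last formula says that $x$ is constant on the current $\sim_A$-class. We write $C^\theta_{ab}$ for $C^\theta_{\{\{a\},\{b\}\}}$, $\langle C^\theta_{ab}\rangle$ for its dual, and $C_{ab}$ for $C^\top_{ab}$.

Given terms $x_i$ and formulas $\varphi_i$ for $1\le i\le k$, and a group $B$, let $y_i:=(x_i)_B^{\varphi_i}$ and $\chi_i:=\dK{B}\varphi_i\wedge\bigwedge_jK_B(\varphi_j\to x_j=y_i)$. The \emph{joint description} is the term
\[
J_B(x_i,\varphi_i)_{i\le k}\ :=\ y_1|_{\chi_1}\bigl(y_2|_{\chi_2}\cdots(y_k|_{\chi_k}\und)\bigr).
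\]
Its value at $s$ is $d$ if $\{t(x_i):i\le k,\ t\sim_B s,\ t\models\varphi_i\}=\{d\}$, and $\und_\bD$ if this set is not a singleton. Indeed, some $\chi_i$ holds exactly when the set is a singleton, and then $y_i$ denotes its element.

\head{Local expressions.} A term is \emph{$A$-local} if it is built by function symbols from constants, variables $v_a$ with $a\in A$, and terms $x_B^\varphi$ with $B\subseteq A$. A formula is $A$-local if it is an atom with $A$-local arguments, or has the form $K_B\varphi$ with $B\subseteq A$. Clearly, $A$-local expressions are constant on $\sim_A$-classes.

\section{An Example: Passing Values Back and Forth}

Take two agents with variables $v_a,v_b$, two unary functions $F,G$, and a finite set of square tiles, with one unary predicate per tile. Let $\mathit{Tile}$ say that $v_a$ carries exactly one tile, which matches the tile of $F(v_a)$ on its right and the tile of $G(v_a)$ above it. Consider
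\[
C_{ab}\Bigl(\dK{a}\,v_b=F(v_a)\ \wedge\ \dK{a}\,v_b=G(v_a)\ \wedge\ \dK{b}\,v_a=v_b\ \wedge\ F(G(v_a))=G(F(v_a))\ \wedge\ \mathit{Tile}\Bigr).
\]
Suppose this holds at $s$, and let $X$ be the set of values of $v_a$ at states reachable from $s$. If $v_a$ has value $d$, then an $a$-step leads to a state where $v_b$ has value $F(d)$, and a further $b$-step to a state where $v_a$ has value $F(d)$. So $X$ is closed under $F$, and likewise under $G$, and the two functions commute on $X$. For $d\in X$, placing the tile of $F^iG^j(d)$ at $(i,j)$ therefore tiles $\mathbb N^2$.

Conversely, a tiling gives a model. Take $D=\mathbb N^2$ with the two shifts, take all pairs of values as states, and let each agent see only her own value. Since the tiling problem is undecidable \cite{Berger}, so is $LKV$.

The example also locates the gap in \cite{BS25}. Part 1 of the Interpretation Lemma there asserts that functions are well defined on the constructed values. But a finite type records $F(x)$ only for finitely many terms $x$. When a value passes from $v_a$ to $v_b$, nothing in the type need carry its $F$-image along.

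\section{Axiomatizations and Main Results}

Table~\ref{ax} gives the system $\mathbf{DLKV}^+$. Groups (I)--(V) form the static system $\mathbf{LKV}^+$. Restricting all schemes to a fragment gives our system for that fragment. In the table, $\bN\otimes\bE$ has nodes $(q,f)$ with outputs $[f]\psi_q$. It has a transition $((q,f),f(A),\langle g\rangle\theta,(q',g))$ whenever $(q,A,\theta,q')$ is a transition of $\bN$ and $f\sim_Ag$.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
\hline
\textbf{(I)}&\textbf{Classical propositional logic}\\
\textbf{(II)}&\textbf{Equality}\\
&$x=x$;\quad $\ux=\uy\to(P\ux\leftrightarrow P\uy)$;\quad $\ux=\uy\to F(\ux)=F(\uy)$\\
&$(\varphi\to x|_\varphi y=x)\wedge(\neg\varphi\to x|_\varphi y=y)$\\
\textbf{(III)}&\textbf{Distributed knowledge}\\
&S5 axioms and rules for $K_A$;\quad $K_B\varphi\to K_A\varphi$ for $B\subseteq A$\\
\textbf{(IV)}&\textbf{Common knowledge} (conjunctions range over the transitions $(q,A,\theta,q')$ from $q$)\\
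(Fixed Point)&$C_{\bN,q}\to\psi_q\wedge\bigwedge K_A(\theta\to C_{\bN,q'})$\\
(Induction)&From $\eta_q\to\psi_q\wedge\bigwedge K_A(\theta\to\eta_{q'})$ for all nodes $q$, infer $\eta_q\to C_{\bN,q}$\\
\textbf{(V)}&\textbf{Values}\\
(Locality)&$P\ux\to K_AP\ux$, for $A$-local $\ux$\\
(Proper Values)&$x_A^\varphi\neq\und\ \to\ \dK{A}\varphi\wedge K_A(\varphi\to x=x_A^\varphi)$\\
(Identification)&$\dK{A}\varphi\wedge K_A(\varphi\to x=y)\ \to\ x_A^\varphi=y$, for $A$-local $y$\\
\hline
\textbf{(VI)}&\textbf{Reduction of formulas}\\
&$[e]P\ux\leftrightarrow(pre_e\to P\,e(\ux))$;\quad $[e]\neg\varphi\leftrightarrow(pre_e\to\neg[e]\varphi)$\\
&$[e](\varphi\wedge\psi)\leftrightarrow([e]\varphi\wedge[e]\psi)$;\quad $[e]C_{\bN,q}\leftrightarrow(pre_e\to C_{\bN\otimes\bE,(q,e)})$\\
&$[e]K_A\varphi\leftrightarrow(pre_e\to\bigwedge_{f\sim_Ae}K_{e(A)}[f]\varphi)$\\
\textbf{(VII)}&\textbf{Reduction of terms}\\
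&$e(c)=c|_{pre_e}\und$;\quad $e(v)=post_e(v)|_{pre_e}\und$;\quad $e(F(\ux))=F(e(\ux))|_{pre_e}\und$\\
&$e(x|_\varphi y)=e(x)|_{[e]\varphi}e(y)$;\quad $e(x_A^\varphi)=\bigl(J_{e(A)}(f(x),\langle f\rangle\varphi)_{f\sim_Ae}\bigr)|_{pre_e}\und$\\
(Replacement)&Provably equivalent formulas, and provably equal terms, may be\\
&interchanged anywhere outside event models\\
\hline
\end{tabular}
\caption{The proof system $\mathbf{DLKV}^+$.}\label{ax}
\end{table}

\head{The $\omega$-rule.} Put $C^0_{\bN,q}:=\psi_q$ and $C^{j+1}_{\bN,q}:=\psi_q\wedge\bigwedge K_A(\theta\to C^j_{\bN,q'})$. A \emph{necessity form} is given by $L(\sharp)::=\sharp\mid\chi\to L(\sharp)\mid K_AL(\sharp)$. The $\omega$-rule infers $L(C_{\bN,q})$ from all the formulas $L(C^j_{\bN,q})$, $j\in\mathbb N$.

\begin{Th}\label{T1}
Over a relational vocabulary, the systems above are sound and complete for $LKV$, $LKV^+$, $DLKV$ and $DLKV^+$. Over any vocabulary, they are sound and complete once the $\omega$-rule is added. Each dynamic logic is provably co-expressive with its static fragment.
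\end{Th}

\begin{Th}\label{T2}
Over a non-trivial vocabulary, satisfiability is complete for the following classes.
\begin{center}\upshape
\begin{tabular}{lcc}
\hline
Vocabulary&$LKV$, $LKV^+$, $DLKV$&$DLKV^+$\\
\hline
relational, with bounded arities&\EXP&2\EXP\\
relational, with a predicate of each arity&2\EXP&2\EXP\\
with at least one function symbol&$\Sigma^1_1$&$\Sigma^1_1$\\
\hline
\end{tabular}
\end{center}
Over every relational vocabulary, satisfiability is in {\upshape 2\EXP}, and each satisfiable formula has a model with at most doubly exponentially many states and values. In the {\upshape\EXP} case, exponentially many suffice.
\end{Th}

\begin{cl}\label{C1}
For each of the four logics and each vocabulary, the following are equivalent: (a) the vocabulary is relational or trivial; (b) the logic is decidable; (c) its validities are recursively enumerable; (d) it has the finite model property.
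\end{cl}

Soundness is checked directly. Locality and Identification use the constancy of $A$-local terms on $\sim_A$-classes. Groups (VI) and (VII) follow from (\ref{prod}) and the meaning of $J$. In particular, runs of $\bN$ from $((s,e),q)$ in $\bM\otimes\bE$ correspond to runs of $\bN\otimes\bE$ from $(s,(q,e))$ in $\bM$. The $\omega$-rule is sound since $C_{\bN,q}$ is equivalent to the conjunction of all $C^j_{\bN,q}$, and necessity forms commute with conjunctions.

\head{Remark.} Our group (V) differs from that of \cite{BS25}, and some change is needed even for relational vocabularies. Reinterpret $x_A^\varphi$ as $\und_\bD$ whenever $|A|\geq2$. For such $A$, the formula $K_A(\theta\to x=x_A^\theta)$ then says that $x$ is undefined at all $\theta$-states of the class. All static axioms and rules of \cite{BS25} remain sound, but the valid formula $K_{\{a,b\}}v_a$ can fail.

\section{Completeness and Decidability for the Static Logics}\label{static}

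Fix a static formula $\varphi_0$, in $LKV$ or in $LKV^+$. We treat two settings together. Each comes with a set $\Sigma$ of formulas, a set $T$ of terms and a set $\cG$ of groups.

\head{Closure.} In the \emph{finite setting}, the vocabulary is relational and we use the finitary system. Let $\Sigma\ni\varphi_0$ and $T\ni\und$ be the least sets such that:
\begin{itemize}
\item $\Sigma\cup T$ is closed under subexpressions;
\item $P\ux\in\Sigma$ whenever $\ux$ is from $T$, and $P$ is $=$ or occurs in $\varphi_0$;
\item if $C_{\bN,q}\in\Sigma$, then $\Sigma$ contains $C_{\bN,q'}$ for all nodes $q'$, and $K_A(\theta\to C_{\bN,q''})$ for all transitions $(q',A,\theta,q'')$.
\end{itemize}
Let $\cG$ consist of the groups in $\varphi_0$ and the singletons $\{a\}$ with some $v_a\in T$. Let $n\geq2$ bound the \emph{shared size} of $\varphi_0$, that is, its length when equal subexpressions are stored only once. Let $r\geq2$ bound its arities. Then $|T|$ and $\sum_{A\in\cG}|A|$ are $O(n)$, and $|\Sigma|\le n^{O(r)}$.

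In the \emph{infinite setting}, the vocabulary is arbitrary and we add the $\omega$-rule. Here $\Sigma$, $T$ and $\cG$ consist of all formulas, terms and groups of the static language.

In both settings, $\Sigma_A$ and $T_A$ denote the $A$-local members of $\Sigma$ and $T$.

\head{Types.} For $\Delta\subseteq\Sigma$, write $x\approx_\Delta y$ if $(x=y)\in\Delta$. We call $\Delta$ a \emph{type} if, for expressions in $\Sigma\cup T$:
\begin{enumerate}
\item $\neg\psi\in\Delta$ iff $\psi\notin\Delta$, and $\psi\wedge\chi\in\Delta$ iff $\psi,\chi\in\Delta$;
\item $\approx_\Delta$ is an equivalence relation, and a congruence for the function symbols and for membership of atoms in $\Delta$;
\item $x|_\psi y\approx_\Delta x$ if $\psi\in\Delta$, and $x|_\psi y\approx_\Delta y$ otherwise;
\item if $K_A\psi\in\Delta$, then $\psi\in\Delta$;
\item if $C_{\bN,q}\in\Delta$, then $\Delta$ contains $\psi_q$ and $K_A(\theta\to C_{\bN,q'})$ for all transitions $(q,A,\theta,q')$;
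\item if $x_A^\psi\not\approx_\Delta\und$ and $\psi\in\Delta$, then $x\approx_\Delta x_A^\psi$.
\end{enumerate}
By condition 2, the atoms in $\Delta$ make $T/{\approx_\Delta}$ a structure $\bY_\Delta$ for the predicate and function symbols of $\Sigma$. Constants are not part of this signature. Put $\Delta\sim_A\Delta'$ iff $\Delta\cap\Sigma_A=\Delta'\cap\Sigma_A$.

\head{Quasi-models.} Runs through a set of types are defined like runs through a model, with membership in place of truth. A \emph{quasi-model} is a set $S$ of types such that, for all $\Delta\in S$:
\begin{description}
\item[(Q1)] if $K_A\psi\in\Sigma\setminus\Delta$, then $\psi\notin\Delta'$ for some $\Delta'\sim_A\Delta$ in $S$;
\item[(Q2)] if $C_{\bN,q}\in\Sigma\setminus\Delta$, then some run in $S$ from $(\Delta,q)$ \emph{fails}, i.e.\ ends in a pair $(\Delta',q')$ with $\psi_{q'}\notin\Delta'$;
\item[(Q3)] if $x_A^\psi\in T$ and $x_A^\psi\not\approx_\Delta\und$, then $\psi\in\Delta'$ for some $\Delta'\sim_A\Delta$ in $S$;
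\item[(Q4)] if $x_A^\psi\in T$, $y\in T_A$, $\psi\in\Delta$ and $x\approx_\Delta y\not\approx_\Delta x_A^\psi$, then $\psi\in\Delta'$ and $x\not\approx_{\Delta'}y$ for some $\Delta'\sim_A\Delta$ in $S$.
\end{description}
It is a quasi-model \emph{for $\varphi_0$} if $\varphi_0$ belongs to one of its types.

\head{Theories.} A \emph{theory} is a set of static formulas that contains all theorems and is closed under modus ponens and, in the infinite setting, under the $\omega$-rule. It is \emph{maximal} if it contains exactly one of $\chi,\neg\chi$ for each $\chi$.

\begin{lemma}[``Existence Lemma'']\label{exist}
Every theory not containing $\bot$ extends to a maximal one. If $\Gamma$ is maximal and $K_A\chi\notin\Gamma$, then there is a maximal $\Gamma'$ with $\chi\notin\Gamma'$ and $\Gamma\cap\Sigma_A=\Gamma'\cap\Sigma_A$.
\end{lemma}
\begin{proof}
If $\Theta$ is a theory, then so are $\Theta+\chi:=\{\psi:(\chi\to\psi)\in\Theta\}$ and $\{\psi:K_A\psi\in\Theta\}$, by the definition of necessity forms. Enumerate all formulas and, in the infinite setting, all instances of the $\omega$-rule. At a formula $\chi$, add $\chi$ or $\neg\chi$ so as to avoid $\bot$. At a rule instance, if some premise is missing from the current theory, add its negation. Otherwise the conclusion is already present. The union of this chain is a maximal theory.

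For the second claim, extend $\{\psi:K_A\psi\in\Gamma\}+\neg\chi$ to a maximal $\Gamma'$. For $\xi\in\Sigma_A$ we have $\vdash\xi\to K_A\xi$, by Locality or by (III). By S5 we also have $\vdash\neg\xi\to K_A\neg\xi$. So $\Gamma$ and $\Gamma'$ agree on $\xi$.
\end{proof}

\begin{pr}\label{quasi}
If $\varphi_0$ is consistent, then there is a quasi-model for $\varphi_0$.
\end{pr}
\begin{proof}
Let $S$ consist of the sets $\Gamma\cap\Sigma$ with $\Gamma$ maximal. These are types, by the axioms, and one of them contains $\varphi_0$. Lemma~\ref{exist} gives (Q1) and, with Proper Values, (Q3). Under the assumptions of (Q4) we have $\dK{A}\psi\in\Gamma$. So Identification gives $K_A(\psi\to x=y)\notin\Gamma$, and Lemma~\ref{exist} applies again.

For (Q2) in the infinite setting, $C_{\bN,q}\notin\Gamma$ implies $C^j_{\bN,q}\notin\Gamma$ for some $j$. Induction on $j$, using Lemma~\ref{exist}, yields a failing run.

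In the finite setting, let $S_q$ be the set of $\Delta\in S$ with no failing run from $(\Delta,q)$. Put
\[
\eta_q:=\bigvee_{\Delta\in S_q}\Bigl(\bigwedge_{\psi\in\Delta}\psi\ \wedge\bigwedge_{\psi\in\Sigma\setminus\Delta}\neg\psi\Bigr),
\]
so that a maximal $\Gamma$ contains $\eta_q$ iff $\Gamma\cap\Sigma\in S_q$. Such a $\Gamma$ contains $\psi_q$, as the run of length $0$ does not fail. It also contains $K_A(\theta\to\eta_{q'})$ for each transition from $q$. For otherwise Lemma~\ref{exist} gives a type $\Delta'\sim_A\Gamma\cap\Sigma$ with $\theta\in\Delta'$ and $\Delta'\notin S_{q'}$, and hence a failing run from $(\Gamma\cap\Sigma,q)$. Thus the premises of Induction lie in all maximal theories, and so are theorems. It follows that every type in $S_q$ contains $C_{\bN,q}$, which is (Q2).
\end{proof}

The main step is the converse, with a bound on the model.

\begin{pr}\label{sat}
If there is a quasi-model for $\varphi_0$, then $\varphi_0$ is satisfiable. In the finite setting, it has a model with at most $2^{n^{O(r)}}$ states and values.
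\end{pr}

\head{The value domain.} Call a structure $\bD$, in the signature of the $\bY_\Delta$, \emph{rich} if the following holds. Let $\bX$ be a possibly empty substructure of a structure $\bY$ with at most $|T|$ elements. Then every embedding $\mu$ of $\bX$ into $\bD$ extends to an embedding of $\bY$, which can be chosen to omit any given $d\notin\mu(X)$.

\begin{lemma}\label{rich}
There is a rich structure. In the finite setting, there is one of size at most $2^{n^{O(r)}}$.
\end{lemma}
\begin{proof}
\emph{Finite setting.} Let $m=|T|$. It suffices that, for each $X\subseteq D$ with $|X|\le m$, every one-point extension of the substructure on $X$ is realized by a point outside $X$. We can then extend $\mu$ point by point, including $d$ in $X$ each time.

A one-point extension is determined by at most $t:=n(m+1)^r$ atoms. Put $u:=t+m$ and $M:=2^{4u}$, and choose all atomic facts on $M$ points by independent fair coins. For a fixed $X$ and extension, the points outside $X$ succeed independently, each with probability at least $2^{-t}$. So the probability that some requirement fails is at most
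\[
(M+1)^m\,2^t\,\exp\bigl(-(M-m)2^{-t}\bigr)\ \le\ 2^{5u^2}\exp(-8^u)\ <\ 1 .
\]

\emph{Infinite setting.} Build a chain of structures of length $\omega_1$, taking unions at limits. At a successor stage, consider each countable pair $\bX\subseteq\bY$, up to isomorphism, and each embedding of $\bX$ into the current structure. Adjoin two disjoint copies of $Y\setminus X$, each forming a copy of $\bY$ together with the image of $X$. Fill in the remaining function values arbitrarily. Any embedding of a countable $\bX$ into the union lands in some stage, and one of its two extensions omits $d$.
\end{proof}

Fix a rich $\bD$, a quasi-model $S$ and a type $\Delta_0\in S$ containing $\varphi_0$. A \emph{valuation} for $\Delta$ is a map $\mu:T\to D$ that induces an embedding of $\bY_\Delta$ into $\bD$. Fix a valuation $\mu_0$ for $\Delta_0$, and interpret each constant $c\in T$ as $\mu_0(c)$. A \emph{valued type} is a pair $p=(\Delta,\mu)$, where $\Delta\in S$ and $\mu$ is a valuation for $\Delta$ that agrees with $\mu_0$ on constants. Its \emph{$A$-view} is $(\Delta\cap\Sigma_A,\ \mu{\restriction}T_A)$. For $B\subseteq A$, the $A$-view determines the $B$-view.

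\head{From quasi-model to model: sharing the views.} Let $H$ be an abelian group with as many elements as there are valued types. For each $A\in\cG$, code the $A$-views injectively in $H$, and let $\iota_A(p)$ be the code of the $A$-view of $p$.

A \emph{state} is a triple $(\Delta,\mu,z)$, consisting of a valued type and a family of \emph{shares} $z_{A,a}\in H$, for $a\in A\in\cG$, such that
\[
\sum_{a\in A}z_{A,a}=\iota_A(\Delta,\mu)\qquad\text{for all }A\in\cG .
\]
Every valued type occurs in some state. Two states are $\sim_a$-related iff they have the same shares $z_{A,a}$ for all $A\in\cG$ containing $a$. A variable $v\in T$ has value $\mu(v)$. Variables and constants outside $T$ have value $\mu_0(\und)$, and unused predicates are empty.

\begin{lemma}[``Lifting Lemma'']\label{lift}
Let $s=(\Delta,\mu,z)$ be a state and $A\in\cG$.
\begin{enumerate}
\item If $s\sim_A(\Delta',\mu',z')$, then $\Delta\sim_A\Delta'$, and $\mu,\mu'$ agree on $T_A$.
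\item If $\Delta\sim_A\Delta'\in S$, then there is a state $(\Delta',\mu',z')\sim_As$. Moreover, $\mu'$ can be chosen to omit any given $d\notin\mu(T_A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The two states have the same shares $z_{A,a}$ for all $a\in A$, and so the same $A$-view.

(2) The set $T_A$ is closed under function symbols, and all atoms over $T_A$ in $\Sigma$ lie in $\Sigma_A$. So $T_A$ determines the same substructure in $\bY_\Delta$ and $\bY_{\Delta'}$. By richness, $\mu{\restriction}T_A$ extends to a valuation $\mu'$ for $\Delta'$, omitting $d$ if one is given. Constants are $A$-local, so $(\Delta',\mu')$ is a valued type, with the same $A$-view as $(\Delta,\mu)$.

Now let $B\in\cG$. If $B\subseteq A$, then the $B$-view is unchanged and we keep all shares $z_{B,b}$. Otherwise, choose $b\in B\setminus A$ and alter only $z_{B,b}$, so that the sum becomes $\iota_B(\Delta',\mu')$. No share of a member of $A$ has changed.
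\end{proof}

Part 1, applied to $A=\{a\}$, shows that agents know their own variables. So we have a model.

\begin{lemma}[``Truth Lemma'']\label{truth}
For every state $s=(\Delta,\mu,z)$, every $\psi\in\Sigma$ and every $x\in T$, we have $s\models\psi$ iff $\psi\in\Delta$, and $s(x)=\mu(x)$.
\end{lemma}
\begin{proof}
We use induction on expressions. Constants and variables hold by definition. Atoms and terms $F(\ux)$ hold because $\mu$ induces an embedding. Boolean formulas and terms $x|_\psi y$ follow from conditions 1 and 3 on types.

(i) \emph{The case $K_A\psi$.} If this formula is in $\Delta$, then by Lemma~\ref{lift}.1 it is in the type of every $s'\sim_As$. So is $\psi$, by condition 4. If it is not in $\Delta$, then (Q1) and Lemma~\ref{lift}.2 give a state $s'\sim_As$ refuting $\psi$.

(ii) \emph{The case $C_{\bN,q}$.} Suppose it is in $\Delta$, and consider a run from $(s,q)$. By conditions 1, 4 and 5, Lemma~\ref{lift}.1 and the induction hypothesis for the formulas $\theta$, the type of each $s_i$ contains $C_{\bN,q_i}$. So the last type contains $\psi_{q_j}$, as required. If $C_{\bN,q}\notin\Delta$, lift the failing run given by (Q2), one step at a time.

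(iii) \emph{The case $t=x_A^\psi$.} As $t$ and $\und$ are $A$-local, all valuations in the $\sim_A$-class of $s$ agree on them.

Suppose $\mu(t)\neq\und_\bD$. By (Q3) and Lemma~\ref{lift}.2, the class contains a $\psi$-state. By condition 6, $x$ has value $\mu(t)$ at every such state. Hence $s(t)=\mu(t)$.

Suppose $\mu(t)=\und_\bD$, and assume for a contradiction that $s(t)=d\neq\und_\bD$. Then $x$ has value $d$ at all $\psi$-states of the class, and there is such a state $s'=(\Delta',\mu',z')$. If $d=\mu'(y)$ for some $y\in T_A$, then $x\approx_{\Delta'}y\not\approx_{\Delta'}t$. So (Q4) and Lemma~\ref{lift} give a $\psi$-state in the class at which $y$ has value $d$ and $x$ does not. If instead $d\notin\mu'(T_A)$, apply Lemma~\ref{lift}.2 to $s'$ and the type $\Delta'$ itself, omitting $d$. This also gives a $\psi$-state in the class at which $x$ does not have value $d$. Both cases are contradictory.
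\end{proof}

\noindent\emph{\textbf{Proof of Proposition \ref{sat}}}: By Lemma~\ref{truth}, $\varphi_0$ holds at any state with type $\Delta_0$. In the finite setting, $|H|\le2^{|\Sigma|}|D|^{|T|}\le2^{n^{O(r)}}$, and there are at most $|H|^{1+\sum_{A\in\cG}|A|}$ states.\qed

\begin{pr}\label{alg}
In the finite setting, satisfiability of $\varphi_0$ is decidable in time $2^{n^{O(r)}}$, and a satisfiable $\varphi_0$ has a model of size at most $2^{n^{O(r)}}$.
\end{pr}
\begin{proof}
By soundness and Propositions \ref{quasi} and \ref{sat}, $\varphi_0$ is satisfiable iff it has a quasi-model, and then it has a model of the stated size. Start with all types, and repeatedly delete any type that violates one of (Q1)--(Q4) in the current set. Condition (Q2) is tested by graph reachability. No member of a quasi-model is ever deleted, and the final set is a quasi-model. It remains to check whether one of its types contains $\varphi_0$. The time is polynomial in $2^{|\Sigma|}$ and $n$.
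\end{proof}

\section{Completeness and Decidability for the Dynamic Logics}\label{dynamic}

Call an expression \emph{reducible} if it is provably equivalent, or provably equal, to a static one.

\begin{lemma}\label{red}
Every expression is reducible. For $DLKV$, the reduction stays within $DLKV$.
\end{lemma}
\begin{proof}
We use induction on expressions. By Replacement, we need only consider $[e]\varphi$ and $e(x)$, with $\varphi$ and $x$ static and with all preconditions and postconditions of $\bE$ reducible. For these, use a second induction on the static expression, for all events of $\bE$ at once. The relevant axiom in (VI) or (VII) has a right-hand side built by static constructs from preconditions, postconditions, and expressions $[f]\psi$, $f(y)$ with $\psi,y$ proper subexpressions. All these are reducible, so Replacement completes the step. If $\bE$ has one event, then $\bN\otimes\bE$ has the form of a $C_\gA^\theta$-automaton whenever $\bN$ does.
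\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{T1}}}: Propositions \ref{quasi} and \ref{sat} give completeness of the static systems, in both settings. By Lemma~\ref{red} and soundness, a valid dynamic formula is provably equivalent to a valid static one, and so it is provable.\qed

\medskip
Repeated use of the reduction axioms is too costly for Theorem~\ref{T2}. We therefore translate from the outside in, sharing subexpressions.

\begin{lemma}\label{trans}
A formula of $DLKV^+$ of length $n$ can be translated into an equivalent static formula, with no new predicate or function symbols, in time and shared size $2^{O(n)}$. For $DLKV$, the time and shared size are polynomial.
\end{lemma}
\begin{proof}
A \emph{context} over a sequence of event models $\bE_1,\dots,\bE_m$ is a word $\varepsilon=e_1\cdots e_m$ with $e_i\in\bE_i$. For the empty context, put $\emptyset(A):=A$ and $\emptyset\sim_A\emptyset$. Put $(\varepsilon e)(A):=\varepsilon(e(A))$, and let $\varepsilon e\sim_A\zeta f$ iff $e\sim_Af$ and $\varepsilon\sim_{e(A)}\zeta$. Iterating (\ref{prod}) shows that, in $\bM\otimes\bE_1\otimes\dots\otimes\bE_m$,
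\begin{equation}\label{iter}
(s,\varepsilon)\sim_A(t,\zeta)\quad\text{iff}\quad\varepsilon\sim_A\zeta\ \text{ and }\ s\sim_{\varepsilon(A)}t .
\end{equation}
We define static formulas $pre^\varepsilon$ and static expressions $\alpha^\varepsilon$. The map $\alpha\mapsto\alpha^\varepsilon$ fixes constants, and commutes with predicates, functions, connectives and definition by cases. Further,
\[
\begin{array}{ll}
pre^\emptyset:=\top,\quad pre^{\varepsilon e}:=pre^\varepsilon\wedge(pre_e)^\varepsilon,\quad&v^\emptyset:=v,\quad v^{\varepsilon e}:=(post_e(v))^\varepsilon,\\[1mm]
([e]\varphi)^\varepsilon:=(pre_e)^\varepsilon\to\varphi^{\varepsilon e},&(e(x))^\varepsilon:=x^{\varepsilon e}|_{(pre_e)^\varepsilon}\und,\\[1mm]
(K_A\varphi)^\varepsilon:=\bigwedge_{\zeta\sim_A\varepsilon}K_{\varepsilon(A)}(pre^\zeta\to\varphi^\zeta),\quad&(x_A^\varphi)^\varepsilon:=J_{\varepsilon(A)}(x^\zeta,\ pre^\zeta\wedge\varphi^\zeta)_{\zeta\sim_A\varepsilon}.
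\end{array}
\]
Finally, $(C_{\bN,q})^\varepsilon:=C_{\bN',(q,\varepsilon)}$. The automaton $\bN'$ has nodes $(q,\zeta)$ with outputs $(\psi_q)^\zeta$. It has a transition $((q,\zeta),\zeta(A),pre^\xi\wedge\theta^\xi,(q',\xi))$ whenever $(q,A,\theta,q')$ is a transition of $\bN$ and $\zeta\sim_A\xi$.

Each recursive call decreases the length of the expression plus the total length of the event models in the context, where $pre^\varepsilon$ counts only the latter. By induction on this measure, using (\ref{iter}), $s\models pre^\varepsilon$ iff the state $(s,\varepsilon)$ exists, and in that case $\alpha^\varepsilon$ has at $s$ the value that $\alpha$ has at $(s,\varepsilon)$. So $\varphi$ is equivalent to $\varphi^\emptyset$.

Each sequence of event models that arises lists the dynamic operators in whose scope some position of $\varphi$ lies. The preconditions and postconditions of an event model are not in its own scope. Thus there are at most $n+1$ sequences. Each has at most $k$ contexts, where $k=1$ for $DLKV$ and $k\le2^n$ in general. So there are $O(n^2k)$ pairs $(\alpha,\varepsilon)$ to translate. We translate each once, and each adds material of size polynomial in $n$ and $k$.
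\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{T2}, upper bounds}}: For relational vocabularies, combine Lemma~\ref{trans} with Proposition~\ref{alg}. For $LKV^+$ and $DLKV$ with bounded arities, the time and the model size are $2^{n^{O(1)}}$. In general, the shared size is $2^{O(n)}$ and $r\le n$, which gives $2^{2^{O(n^2)}}$.

For any vocabulary, the semantics of a static formula is expressed by a two-sorted sentence of $L_{\omega_1\omega}$. By the L\"owenheim--Skolem theorem, a satisfiable formula therefore has a countable model. The existence of such a model, together with a table of values for all subexpressions obeying the semantic clauses, is a $\Sigma^1_1$ condition.\qed

\section{Lower Bounds and Non-Axiomatizability}\label{lower}

Fix a non-trivial vocabulary, with distinct agents $a,b$ and a variable $v=v_a$. We first show that we may use as many variables as we like.

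A formula is \emph{plain} if its terms are built by function symbols from constants and any number of variables of $a$ and $b$, and its modalities are among $K_a$, $K_b$, $C^\theta_{ab}$ and $[e]$. Its events must have plain preconditions, and must satisfy $e(i)=\{i\}$ and $post_e(u)=u$ for all agents $i$ and variables $u$.

\begin{lemma}[``One Variable Suffices'']\label{one}
From a plain formula $\varphi$ we can compute in polynomial time an equisatisfiable formula whose only variable is $v$, with no new predicate or function symbols. If $\varphi$ is static, the result is in $LKV$.
\end{lemma}
\begin{proof}
Replace each constant $c$ by a new variable $c_a$, and add the conjunct $C_{ab}(c_a=c_b)$ with $c_b$ new. So we may assume that $\varphi$ has no constants. Let its variables be $u^j_a,u^j_b$ for $1\le j\le k$.

Let $Z$, $U$ and $O$ be the formulas $v=0$, $v=\und$ and $v\notin\{0,1,\und\}$, and let $\rho:=(v=1)\wedge\dK{b}U$. Define
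\begin{gather*}
\nx_\theta(t):=(t_b^\theta)_a^{\neg\rho\wedge\dK{b}\theta},\qquad t_1:=\nx_O(v),\qquad t_{j+1}:=\nx_O(\nx_U(\nx_Z(t_j))),\\
\tau(u_a^j):=\nx_Z(t_j),\qquad\tau(u_b^j):=(\nx_Z(t_j))_b^U .
\end{gather*}
Obtain $\varphi^\circ$ by replacing each $u$ by $\tau(u)$, $K_i\psi$ by $K_i(\rho\to\psi^\circ)$, $C^\theta_{ab}\psi$ by $C^{\rho\wedge\theta^\circ}_{ab}\psi^\circ$, and each precondition $\pi$ by $\rho\to\pi^\circ$. The required formula is the conjunction of $\rho$, $\varphi^\circ$ and the statement that $0,1,\und$ are distinct.

Let $\bM$ be a model in which these constants are distinct. Let $\bM^-$ be its restriction to the $\rho$-states, with each $u$ given the value of $\tau(u)$. This is a model, as $\tau(u)$ is local to the owner of $u$.

\emph{Claim}: at $\rho$-states, $\varphi^\circ$ holds in $\bM$ iff $\varphi$ holds in $\bM^-$.

This is an induction on $\varphi$, for all such $\bM$. Only the event case needs comment, and there it suffices to show $(\bM\otimes\bE^\circ)^-=\bM^-\otimes\bE$. Call an expression \emph{stable} if it always has the same value at $(s,e)$ as at $s$. States outside $\rho$ survive every event of $\bE^\circ$. So if $t$ and $\psi$ are stable and $\psi$ implies $\neg\rho$, then $\dK{i}\psi$ and $t_i^\psi$ are stable. Starting from $v$, this shows that $\rho$ and all $\tau(u)$ are stable. Together with the induction hypothesis for the preconditions, this gives the equality.

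It remains to show that every model of $\varphi$ has the form $\bM^-$, after adding three new values for $0,1,\und$. View the given model as a bipartite multigraph, whose vertices are the $\sim_a$-classes and the $\sim_b$-classes, and whose edges are the states. Values for $v$ amount to labels on the $a$-vertices. Label all old $a$-vertices by $1$. To each old vertex, attach a new path whose further $a$-vertices have the labels
\[
0,d_1,\und,0,d_2,\dots,\und,0,d_k\ \text{ (at an $a$-vertex)},\qquad
\und,0,d_1,\und,0,d_2,\dots,\und,0,d_k\ \text{ (at a $b$-vertex)}.
\]
Here $d_j$ is the value, on that class, of the $j$-th variable of the agent concerned. Then $\rho$ holds exactly on the old edges. Along an attached path, $\nx_\theta(t)$ reads $t$ at the next $a$-vertex, provided that vertex satisfies $\theta$ and the present and previous ones do not. The pattern of labels ensures this at each use. So $t_j$ has value $d_j$ at the first vertex labelled $0$, and $\tau(u)$ has the original value of $u$ on old edges.
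\end{proof}

\head{Records.} Let $\uu$ be a tuple of variables of $a$, and $\uu'$ a matching tuple of variables of $b$. For a formula $R$ about $\uu,\uu'$, put
\[
\Diamond(R,\chi):=\dK{a}\bigl(R\wedge\dK{b}(\uu=\uu'\wedge\chi)\bigr),\qquad\Diamond R:=\Diamond(R,\top).
\]
If $\Diamond(R,\chi)$ holds at $s$, then two steps lead to a $\chi$-state $s'$ such that $R$ holds of $s(\uu)$ and $s'(\uu)$. Given a set $X$ of \emph{records} (tuples of values), the \emph{square model} over $X$ has states $X\times X$. The coordinates give the values of $\uu$ and $\uu'$, and each agent sees only her own. There $\Diamond R$ holds at $(p,p')$ iff $R(p,p'')$ for some $p''\in X$.

\begin{pr}\label{sigma}
If there is a function symbol, then satisfiability for $LKV$ is $\Sigma^1_1$-hard.
\end{pr}
\begin{proof}
We treat the symbol $F$ as unary, by repeating its argument. It is $\Sigma^1_1$-hard to decide whether a given recursively enumerable relation $\prec$ on $\mathbb N$ has an infinite chain $0=n_0\prec n_1\prec\cdots$, since this includes the existence of an infinite branch in a recursive tree \cite{Rogers}.

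Take a deterministic counter machine \cite{Minsky} with counters $r_1,\dots,r_k$ and instruction number $r_0$. We arrange that it halts from $(1,m,n,0,\dots,0)$ iff $m\prec n$, and that it halts only in the configuration $\overline0$, which has no successor.

For a value $d$, let $|d|$ be the least $j$ with $F^j(d)=0$, or $\infty$ if there is none. Each condition $|x|=j$ is expressible by a Boolean combination of equations. Use the variables $\uu=(x,\ur)$, and let $\mathit{Step}(\ur,\ur')$ describe one step of the machine. It tests and sets $|r_0|$, expresses an increment by $r_i'\neq0\wedge F(r_i')=r_i$, a decrement by $r_i\neq0\wedge r_i'=F(r_i)$, and a zero test by $r_i=0$. It copies the other counters. Then $\mathit{Step}$ implies that $|\ur'|$ is the successor of $|\ur|$, where $\infty\pm1=\infty$. Put
\begin{gather*}
\theta:=(\ur=\ur')\vee\mathit{Step},\qquad\mathit{Init}:=|r_0'|=1\wedge r_1'=x\wedge r_2'=x'\wedge\textstyle\bigwedge_{i>2}r_i'=0,\\
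\Phi:=(x=0)\wedge C_{ab}\,\Diamond\bigl(\mathit{Init},\ \langle C^\theta_{ab}\rangle\,\ur=\overline0\bigr).
\end{gather*}

Suppose $\Phi$ holds at $s_0$. Call a configuration \emph{good} if its run reaches $\overline0$. A good configuration has no entry $\infty$. By determinism, a configuration that has a successor is good iff its successor is. (This way of following a computation in both directions is from \cite{LP}.) So at a $\theta$-state, $|\ur|$ is good iff $|\ur'|$ is. Every $a$-step preserves $\ur$ and every $b$-step preserves $\ur'$. Hence goodness is constant along paths of $\theta$-states.

Repeated use of $\Diamond$ gives states $s_1,s_2,\dots$, and we put $n_i:=|s_i(x)|$. At $s_{i+1}$, the formula $\theta$ holds, $|\ur|=(1,n_i,n_{i+1},0,\dots,0)$, and a path of $\theta$-states leads to $\ur=\overline0$. So this configuration is good. Thus $n_i$ and $n_{i+1}$ are finite and $n_i\prec n_{i+1}$, while $n_0=0$.

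Conversely, given a chain, let $D=\mathbb N$ and $F(d)=\max(d-1,0)$. Take the square model over $\{n_i:i\in\mathbb N\}\times\mathbb N^{k+1}$. From a state with $x=n_i$, choose $x'=n_{i+1}$ and the corresponding initial configuration. Then follow the halting run, alternately setting $\ur'$ to the successor of $\ur$ and setting $\ur$ to $\ur'$. So $\Phi$ holds wherever $x=0$. Lemma~\ref{one} completes the proof.
\end{proof}

\head{Alternating machines.} Alternating polynomial space equals \EXP, and alternating exponential space equals 2\EXP\ \cite{CKS}. We use halting machines in the following standard form. A configuration $c$ is a cyclic word of fixed length over an alphabet $\Lambda$, with exactly one head symbol. It has two successors $c_0,c_1$, given by local rules $\lambda_0,\lambda_1:\Lambda^3\to\Lambda$. A head symbol is existential, universal or rejecting. Accepting configurations count as universal and are their own successors.

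The input is accepted iff there is a \emph{winning set} of configurations. Such a set contains the initial configuration, no rejecting one, both successors of each universal member, and a successor of each existential member. Given formulas $H_\gamma$ and $G_0,G_1$, put
\[
\mathit{Play}:=\bigwedge_{\gamma\text{ rejecting}}\neg H_\gamma\ \wedge\bigwedge_{\gamma\text{ universal}}(H_\gamma\to G_0\wedge G_1)\ \wedge\bigwedge_{\gamma\text{ existential}}(H_\gamma\to G_0\vee G_1).
\]
For configurations of length $2^n$, addresses are $n$-bit strings. There are Boolean formulas of polynomial size $\mathit{Cons}(h_1,h_2,h_3)$, saying that three addresses are cyclically consecutive, and $\mathit{In}_\gamma(h)$, saying that the initial configuration has $\gamma$ at $h$. Each formula below is understood to include the conjunct $0\neq1$, and is plain, so that Lemma~\ref{one} applies.

\begin{pr}\label{exp}
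Satisfiability for $LKV$ is {\upshape\EXP}-hard. If there is a predicate of each arity, it is {\upshape 2\EXP}-hard.
\end{pr}
\begin{proof}
For polynomial space, let $\uu$ code a configuration in bits. Let $H_\gamma$ say that its head symbol is $\gamma$, and let $G_l:=\Diamond(\uu'\text{ codes the $l$-th successor of }\uu)$. Assert that $\uu$ is initial and that $C_{ab}\mathit{Play}$. In any model, the configurations coded at reachable states form a winning set. Conversely, the square model over a winning set satisfies the formula.

For space $2^n$, let $\uu=(x,y_0,y_1,\uh_1,\uh_2,\uh_3)$, where each $\uh_k$ consists of $n$ address variables. Write $S_\gamma(x,\uh)$ for $P(x,\uh,\overline c_\gamma)$, where $\overline c_\gamma$ is a fixed code of $\gamma$ by the constants $0,1$. Assert that all address variables are $0$, that $C_{ab}^{x=x'}\bigwedge_\gamma(\mathit{In}_\gamma(\uh_1)\to S_\gamma(x,\uh_1))$, and that the following are common knowledge:
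\begin{enumerate}
\item $\Diamond(\uu'\text{ is $\uu$ with $h$ set to }i)$, for each address variable $h$ and each $i\in\{0,1\}$;
\item $\mathit{Cons}(\uh_1,\uh_2,\uh_3)\wedge\bigwedge_kS_{\gamma_k}(x,\uh_k)\to S_{\lambda_l(\gamma_1,\gamma_2,\gamma_3)}(y_l,\uh_2)$, for all $l,\gamma_1,\gamma_2,\gamma_3$;
\item $\mathit{Play}$, with $H_\gamma:=S_\gamma(x,\uh_1)$ and $G_l:=\Diamond(x'=y_l)$.
\end{enumerate}
Given a winning set, take the square model over the records $(c,c_0,c_1,h_1,h_2,h_3)$ with $c$ in the set. Let $S_\gamma(c,h)$ hold iff $c(h)=\gamma$. The formula is true at the state whose two records both hold the initial configuration and zero addresses.

Conversely, in any model, say that a value $d$ \emph{covers} $c$ if $S_{c(h)}(d,h)$ holds for all $h$. By item 1, from any reachable state we can reach every triple of addresses while keeping $x,y_0,y_1$ fixed, passing only through states with $x=x'$. So the initial value of $x$ covers the initial configuration. If $x$ covers $c$ at a reachable state, then $y_l$ covers $c_l$, by item 2. Item 3, applied at the address of the head, shows that the configurations covered by $x$ at reachable states form a winning set.
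\end{proof}

\begin{pr}\label{events}
Satisfiability for $DLKV^+$ is {\upshape 2\EXP}-hard, even when $=$ is the only predicate.
\end{pr}
\begin{proof}
We again simulate space $2^n$, now using events to quantify over addresses. Using variables of $b$ as bits, define mutually exclusive formulas $g$, $\mathit{link}_0$, $\mathit{link}_1$ and $\mathit{cell}^k_\gamma$, for $k\in\{1,2,3\}$ and $\gamma\in\Lambda$. Define further formulas $w_1,\dots,w_n$, which spell the \emph{address} of a state. With two more variables $u$ of $a$ and $u'$ of $b$, put
\[
\mathit{out}_l:=\mathit{link}_l\wedge u=u',\qquad\mathit{in}:=(\mathit{link}_0\vee\mathit{link}_1)\wedge u\neq u',\qquad\mathit{cell}^k:=\textstyle\bigvee_\gamma\mathit{cell}^k_\gamma .
\]
For $k\le3$ and $m\le n$, let $\bE_{k,m}$ have events $0,*,1$. The classes of $a$ are $\{0,*\},\{1\}$, and those of $b$ are $\{0\},\{*,1\}$. The preconditions are
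\[
pre_*:=g,\qquad pre_0:=\mathit{cell}^k\to\neg w_m,\qquad pre_1:=\mathit{cell}^k\to w_m .
\]
Consider the product of a model with all these event models. A $g$-state is paired with every context. Any other state is paired only with $*$-free contexts, which we read as triples of addresses $(h_1,h_2,h_3)$. A $\mathit{cell}^k$-state survives iff its address is $h_k$, and the remaining states always survive. Both agents distinguish $0$ from $1$, so steps between states outside $g$ preserve the context. Finally, if $s_0\models g$, then every $(s_0,(h_1,h_2,h_3))$ is reached from $(s_0,*\cdots*)$ by an $a$-step and a $b$-step.

Put $S^k_\gamma:=\dK{a}\mathit{cell}^k_\gamma$, and let $W^k$ be the tuple of formulas $\dK{a}(\mathit{cell}^k\wedge w_m)$ for $m\le n$. Let $\chi$ be the conjunction, over all indices, of:
\begin{enumerate}
\item $\dK{a}\mathit{cell}^k$ (which ensures that $W^k$ spells $h_k$);
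\item $(W^k\leftrightarrow W^{k'})\wedge S^k_\gamma\to S^{k'}_\gamma$, where $\leftrightarrow$ is read bitwise;
\item $\dK{a}g\wedge\mathit{In}_\gamma(W^1)\to S^1_\gamma$;
\item $\mathit{Cons}(W^1,W^2,W^3)\wedge\bigwedge_kS^k_{\gamma_k}\to K_a\bigl(\mathit{out}_l\to K_b(\mathit{in}\to S^2_{\lambda_l(\gamma_1,\gamma_2,\gamma_3)})\bigr)$;
\item $\mathit{Play}$, with $H_\gamma:=S^1_\gamma$ and $G_l:=\dK{a}(\mathit{out}_l\wedge\dK{b}\mathit{in})$.
\end{enumerate}
Our formula is $\Phi:=g\wedge\dK{a}\mathit{in}\wedge[*_{1,1}]\cdots[*_{3,n}]\,C_{ab}(\mathit{in}\to\chi)$.

Suppose $s_0\models\Phi$. Call an $\mathit{in}$-state \emph{relevant} if a path of $\mathit{in}$- and $\mathit{out}$-states leads to it from $s_0$. Then $\chi$ holds at every relevant state, in every context $(h_1,h_2,h_3)$. Say that a relevant state \emph{covers} $c$ if, for all $k$ and $h$, its $\sim_a$-class contains a $\mathit{cell}^k_{c(h)}$-state with address $h$. By items 1 and 2, it is enough to check this for one $k$. By item 3, an $\mathit{in}$-state in the class of $s_0$ covers the initial configuration. If a relevant state covers $c$ and satisfies $G_l$, then by item 4 the $\mathit{in}$-state witnessing $G_l$ covers $c_l$. So by item 5 the covered configurations form a winning set.

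Conversely, unfold a winning set into a tree from the initial configuration. For each node, with configuration $c$, create a $\sim_a$-class. It contains an $\mathit{in}$-state, an $\mathit{out}_l$-state if the node has an $l$-th child, and a $\mathit{cell}^k_{c(h)}$-state with address $h$ for all $k,h$. The root class also contains one $g$-state. Each $\mathit{out}_l$-state forms a $\sim_b$-class with the $\mathit{in}$-state of the corresponding child, and all other $\sim_b$-classes are singletons. To realize $\mathit{in}$ and $\mathit{out}_l$, let $u$ be the parity of the depth, and let $u'$ on a link be the parity of the parent's depth (taken to be odd above the root). Items 1--5 then hold at all $\mathit{in}$-states in all contexts, so $\Phi$ holds at the $g$-state.
\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{T2}, lower bounds}}: Since $LKV$ is a fragment of the other three logics, these follow from Propositions \ref{sigma}, \ref{exp} and \ref{events}.\qed

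\medskip
\noindent\emph{\textbf{Proof of Corollary \ref{C1}}}: For relational vocabularies, (b)--(d) follow from the upper bounds. For a trivial vocabulary, connected states agree on all variables, and hence on all static expressions. So a satisfiable static formula has a one-state model, whose domain can be cut down to $\und_\bD$ and the values of its terms. With Lemma~\ref{trans}, this gives (b)--(d). In all other cases, satisfiability is $\Sigma^1_1$-hard. It is then neither recursively enumerable nor co-recursively enumerable, which excludes (b), (c) and (d).\qed

\section{Conclusions}

Function symbols mark the exact limit of decidability for group knowledge of hypothetical values. Without them, hypothetical values and semi-public data exchange cost no more than ordinary common knowledge, as long as arities are bounded. Arbitrary events raise the complexity by exactly one exponential. With even one function symbol, no recursive axiomatization exists, although a single infinitary rule suffices. We have not treated the order and counting operators of \cite{BS26}. The logic of that paper has no common knowledge, so our undecidability result does not apply to it. Our results do show that an extension of it containing $LKV$ can be decidable only if function symbols are restricted.

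\end{document}
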